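# Shen's Finsler surfaces of constant curvature by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen constructed Finsler metrics of constant flag curvature that are not projectively flat by adding a rotational wind to the round, Klein and Funk metrics. We give a short proof of all his assertions about these metrics. In coordinates in which a Killing wind is constant, the wind does not change the acceleration of geodesics. Differentiating this statement shows that the connection matrix changes by a traceless term of rank at most one. The invariance of both the Riemann curvature and the S-curvature can then be read off from their definitions.

## 1. Introduction

Let $\Phi$ be a Finsler metric and $W$ a vector field, called the *wind*. On the open set $U=\{\Phi(x,-W)<1\}$, the unit spheres of $\Phi$ translated by $W$ still enclose the origin. They are the unit spheres of a Finsler metric $F$, characterized by

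$$F\bigl(x,\;y+\Phi(x,y)W\bigr)=\Phi(x,y),\qquad\text{equivalently}\qquad \Phi\bigl(x,\;y-F(x,y)W\bigr)=F(x,y). \tag{1}$$

Take $W=\varepsilon\,\partial_\theta$, where $\partial_\theta$ generates the rotations of the unit sphere about its axis, or of the unit disk about its centre. There are three cases.

* **I.** $\Phi$ is the round metric on $S^2$. Then $U=S^2$ if $|\varepsilon|<1$. Otherwise $U$ consists of the two open polar caps of radius $\arcsin(1/|\varepsilon|)$.
* **II.** $\Phi$ is the Klein metric on the unit disk. Then $U=\{|x|^2<1/(1+\varepsilon^2)\}$.
* **III.** $\Phi$ is the Funk metric on the unit disk, defined by $|x+y/\Phi|=1$. The domain $U$ is as in II.

**Theorem 1** (Shen [12, Theorems 1.1–1.3]). *In each case $F=\alpha+\beta$ is a Randers metric on $U$ with the following properties.*

*(a) Its flag curvature is $1$, $-1$, $-\frac14$ in cases I, II, III respectively.*

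*(b) Its S-curvature is $0$, $0$, $\frac32F$ respectively.*

*(c) If $\varepsilon\neq0$, then $F$ is not locally projectively flat.*

*(d) The Gauss curvature $\bar K$ of $\alpha$ equals $1,-1,-1$ respectively when $\varepsilon=0$. It equals $-4$ in case I when $\varepsilon=\pm1$. Otherwise it is not constant.*

### Earlier proofs

Shen computes the spray and curvature of each example from the general formulas for Randers metrics. Bao, Robles and Shen [2] later classified all Randers metrics of constant flag curvature. Foulon found that a Killing wind preserves the flag curvature of any Finsler metric (see [6, 13]), and Mo and Huang [9] treated homothetic winds. A proof for the Katok metrics due to Álvarez Paiva [4] uses the symplectic invariants of curves in the Lagrangian Grassmannian.

The simplest proof of (a) that I know is that of Foulon and Matveev [6]. It has four steps:

1. Geodesics of $F$ are geodesics of $\Phi$ carried along by the flow of $W$. This goes back to Katok [8]; see also [7, 11].
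2. Normal Jacobi fields of the two metrics correspond.
3. The flag curvature is an extremum over Jacobi fields. This uses the Jacobi equation and the compatibility of the covariant derivative with the fundamental tensor.
4. The two fundamental tensors are proportional on normal vectors, with a factor that is constant along geodesics. This uses a computation of the Hessian of $F$.

Xu, Matveev, Yan and Zhang [13] extend this method to homothetic winds and, by a further argument, to the S-curvature. Part (c) can be deduced from the theory of the Douglas tensor [1, 2].

### What is new

The statements in this paper are known, and the contribution is the proof. We keep step 1, with a short proof from the Euler–Lagrange equation, and write it as an identity between the two sprays:

$$G(x,y)=\tilde G(x,\;y+\Phi W).$$

Steps 2–4 are replaced by the chain rule and one subtraction, equation (8) below. The S-curvature needs only the trace of the same chain-rule identity. The argument works in every dimension. It uses no Jacobi fields, covariant derivatives, comparison of fundamental tensors or symplectic geometry, and it never requires an explicit formula for $F$.

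The rest of Theorem 1 is also proved directly, including the curvatures of the Funk metric. Part (c) is a parity argument, and (d) is a single one-variable calculation for all three cases. No result on navigation or on the curvature of Randers metrics is assumed.

## 2. Definitions

In local coordinates, vectors are columns and covectors are rows. Subscripts $x,y$ denote partial differentials. The geodesics of $\Phi$ are the solutions of $\ddot x+2G(x,\dot x)=0$, where $G$ is positively homogeneous of degree two in $y$. They are the constant-speed solutions of the Euler–Lagrange equation $\frac{d}{dt}\Phi_y=\Phi_x$. Put

$$p=\Phi_y,\qquad N=G_y .$$

A dot denotes the derivative along geodesics, that is, the operator $y^j\partial_{x^j}-2G^j\partial_{y^j}$. In this notation the usual definitions [12, §2] of the Riemann curvature and the S-curvature are

$$R=2G_x-\dot N-N^2,\qquad S=\operatorname{tr}N-\dot\sigma/\sigma . \tag{2}$$

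Here $\sigma(x)$ is the Busemann–Hausdorff density: the volume of the Euclidean unit ball divided by that of $\{y:\Phi(x,y)<1\}$. The endomorphism $R$ and the function $S$ are independent of the coordinates. They are homogeneous in $y$ of degrees two and one. For a Riemannian metric, $R$ is the usual Jacobi operator and $S=0$.

We need two standard identities:

$$\dot p=\Phi_x=pN,\qquad Ry=0. \tag{3}$$

For the first, differentiate $\dot\Phi=\Phi_xy-2pG=0$ in $y$. This gives $\Phi_x+\dot p-2pN=0$, and $\dot p=\Phi_x$ is the Euler–Lagrange equation. For the second, differentiate Euler's relation $Ny=2G$ along a geodesic, where $\dot y=-Ny$. This gives $\dot Ny=2G_xy-N^2y$.

By definition, $\Phi$ has constant flag curvature $K$ if $R=K(\Phi^2I-\Phi\,yp)$. Both sides annihilate $y$, and $py=\Phi\ne0$. So this condition is equivalent to

$$R=K\Phi^2I\quad\text{on the hyperplane }\ker p. \tag{4}$$

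## 3. Killing winds

Quantities belonging to $F$ carry a tilde. These quantities, and the derivatives $F_x,F_y$, are evaluated at $(x,y+\Phi W)$. Those of $\Phi$ are evaluated at $(x,y)$, with $y\neq0$.

**Theorem 2.** *Let $\Phi$ be a Finsler metric in any dimension, and suppose that the local flow of $W$ preserves $\Phi$. Then on $U$*

$$\ker F_y=\ker p,\qquad \tilde R=R\ \text{ on }\ker p,\qquad \tilde S=S .$$

*In particular, by (1) and (4), if $\Phi$ has constant flag curvature $K$ then so does $F$, and if $S=c\Phi$ then $\tilde S=cF$.*

**Proof.** In the interior of the zero set of $W$ we have $F=\Phi$. By continuity it therefore suffices to work near a point where $W\neq0$. Choose coordinates there in which $W$ is constant. Then $\Phi$, $F$ and everything built from them are invariant under $x\mapsto x+tW$. In particular, $\Phi_xW=F_xW=0$.

*The sprays.* Differentiating the first equation of (1) in $y$ and in $x$ gives

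$$F_y=\lambda p,\qquad F_x=\lambda\Phi_x,\qquad\text{where }\lambda=1-F_yW. \tag{5}$$

Applying the first of these to $W$ gives $\lambda(1+pW)=1$. Hence $\lambda\neq0$ and $\ker F_y=\ker p$. Also, $\lambda$ is constant along geodesics of $\Phi$, because $\dot pW=\Phi_xW=0$.

Let $x(t)$ be a unit-speed geodesic of $\Phi$. By (1), (5) and translation invariance, the curve $\tilde x(t)=x(t)+tW$ has unit $F$-speed and satisfies

$$\tfrac{d}{dt}F_y=\lambda\dot p=\lambda\Phi_x=F_x .$$

So $\tilde x$ is a geodesic of $F$. The two curves have the same acceleration. Therefore

$$G(x,y)=\tilde G\bigl(x,\;y+\Phi(x,y)W\bigr) \tag{6}$$

when $\Phi(x,y)=1$, and by homogeneity for all $y\ne0$.

*The curvatures.* Put $u=\tilde NW$. The chain rule applied to (6) gives

$$N-\tilde N=u\,p,\qquad G_x-\tilde G_x=u\,\Phi_x . \tag{7}$$

By homogeneity we may assume $\Phi(x,y)=1$. Write (2) for $\Phi$ along $x(t)$ and for $F$ along $\tilde x(t)$. By translation invariance, (7) relates the two sets of quantities at every time $t$. Since $N^2-\tilde N^2=(N-\tilde N)N+\tilde N(N-\tilde N)$, subtraction gives

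$$
\begin{aligned}
R-\tilde R&=2u\Phi_x-(\dot u\,p+u\,\dot p)-(u\,pN+\tilde Nu\,p)\\
&=u\,(2\Phi_x-\dot p-pN)-(\dot u+\tilde Nu)\,p .
\end{aligned}\tag{8}
$$

The first term is zero by (3), and the second vanishes on $\ker p$.

Finally, translating a unit ball does not change its volume, so $\tilde\sigma(\tilde x(t))=\sigma(\tilde x(t))=\sigma(x(t))$. By (7), (5), and (3) applied to $F$,

$$S-\tilde S=\operatorname{tr}(up)=p\tilde NW=\lambda^{-1}F_y\tilde NW=\lambda^{-1}F_xW=0. \qquad\blacksquare$$

## 4. Proof of Theorem 1

### Parts (a) and (b)

Rotations preserve all three metrics $\Phi$. By Theorem 2, it suffices to find the curvatures of $\Phi$. In cases I and II it is Riemannian of curvature $\pm1$, and $S=0$.

For the Funk metric the values are classical (see [10] for the flag curvature), and they can be derived as follows. Let $q=x+y/\Phi$, a Euclidean unit vector. Differentiating $|y+\Phi x|=\Phi$ gives $(1-\langle q,x\rangle)\,d\Phi=\langle q,\,dy+\Phi\,dx\rangle$. Thus

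$$p=\frac{q^{\mathsf T}}{1-\langle q,x\rangle},\qquad \Phi_x=\Phi\,p .$$

Fix a unit vector $q$ and consider $x(t)=q+e^{-t}(x_0-q)$. Here $x+\dot x=q$, so $\Phi=1$. Moreover $1-\langle q,x\rangle$ is proportional to $e^{-t}$, so $\frac{d}{dt}p=p=\Phi_x$. These curves are therefore geodesics, and they realize every unit initial vector. They satisfy $\ddot x=-\dot x$, so

$$G=\tfrac12\Phi\,y,\qquad N=\tfrac12(\Phi I+yp).$$

When $\Phi=1$ we have

$$2G_x=yp,\qquad \dot N=\tfrac12(-yp+yp)=0,\qquad N^2=\tfrac14(I+3yp).$$

Hence $R=-\frac14(I-yp)$, that is, $K=-\frac14$. The unit balls of $\Phi$ are translates of the unit disk, so $\sigma=1$ and $S=\operatorname{tr}N=\frac32\Phi$. This proves (a) and (b).

### The Randers form

In cases I and II, use geodesic polar coordinates:

$$\Phi^2=h=dr^2+f(r)^2d\theta^2,\qquad (f,\kappa)=(\sin r,\,1)\ \text{ or }\ (\sinh r,\,-1).$$

Then $f''=-\kappa f$ and $f'^2=1-\kappa f^2$. The domain is $U=\{|\varepsilon|f<1\}$. This agrees with §1, since $|x|=\tanh r$ in the Klein model. Equation (1) reads

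$$F=\sqrt{dr^2+f^2(d\theta-\varepsilon F)^2}. \tag{9}$$

Put $w=1/(1-\varepsilon^2f^2)$. The unique solution of (9) is $F=\alpha+\beta$, where $\beta=-w\,h(W,\cdot)$ and $\alpha^2=wh+\beta^2$. Both tensors are smooth on all of $U$. In polar coordinates,

$$\alpha^2=w\,dr^2+(fw)^2d\theta^2,\qquad \beta=-\varepsilon f^2w\,d\theta . \tag{10}$$

We shall use the relations

$$\varepsilon^2f^2w=w-1,\qquad w'=2\varepsilon^2ff'w^2 . \tag{11}$$

In case III, solving $|x+y/\Phi|=1$ gives $\Phi=\sqrt h+d\varphi$. Here $h$ is the Klein metric, and $\varphi=-\frac12\log(1-|x|^2)$ depends only on $r$. Since $d\varphi(W)=0$, the domain is the same as in case II, and (1) reads

$$F-d\varphi=\sqrt{dr^2+f^2\bigl(d(\theta-\varepsilon\varphi)-\varepsilon(F-d\varphi)\bigr)^2}.$$

This is (9) for $F-d\varphi$, with $\theta$ replaced by $\theta-\varepsilon\varphi$. Let $T$ be the diffeomorphism $(r,\theta)\mapsto(r,\theta-\varepsilon\varphi)$ of $U$. Then $F$ is a Randers metric with

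$$\alpha_{\rm III}=T^*\alpha_{\rm II},\qquad \beta_{\rm III}=T^*\beta_{\rm II}+d\varphi . \tag{12}$$

Compare the rotational example in [5], which has a Euclidean background.

### Part (c)

The idea is that a Randers metric has reversible geodesics only if $\beta$ is closed (Crampin [3]).

Suppose that the geodesics of $F$ are straight segments in some chart. The Euler–Lagrange equation of $F$ is invariant under orientation-preserving reparametrization, so every line $t\mapsto x+ty$ solves it. Thus, with all derivatives now taken at $(x,y)$,

$$y^jF_{x^jy^i}-F_{x^i}=0\qquad\text{for all }y\neq0 .$$

The contribution of $\alpha$ to the left side is even in $y$. The contribution of $\beta=b_iy^i$ is $y^j(\partial_jb_i-\partial_ib_j)$, which is odd. Each must vanish separately, so $d\beta=0$ in the chart.

In cases I and II, however, (10) and (11) give

$$d\beta=-2\varepsilon ff'w^2\,dr\wedge d\theta .$$

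For $\varepsilon\neq0$ this is nonzero on a dense subset of $U$. By (12), the same holds in case III. So $F$ is not projectively flat on any nonempty open set.

### Part (d)

By (12) it suffices to treat (10). Write $\alpha^2=ds^2+m^2d\theta^2$, where $m=fw$ and $\partial_s=w^{-1/2}\partial_r$. The Gauss curvature of such a metric is $\bar K=-m_{ss}/m$. By (11),

$$m_s=f'\,(2w^{3/2}-w^{1/2}),\qquad m_{ss}=-\kappa f(2w-1)+\varepsilon^2f'^2\,fw\,(6w-1).$$

Substituting $\varepsilon^2f'^2=\varepsilon^2-\kappa+\kappa/w$ gives

$$\bar K=-4\kappa+(\kappa-\varepsilon^2)(6w-1). \tag{13}$$

By continuity this also holds at the poles and at the centre of the disk.

If $\varepsilon=0$, then $w=1$ and $\bar K=\kappa$. If $\varepsilon\neq0$, then $w$ is not constant, so $\bar K$ is constant exactly when $\kappa=\varepsilon^2$. This happens only in case I with $\varepsilon=\pm1$, and then $\bar K=-4$. The proof of Theorem 1 is complete. $\blacksquare$

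## 5. Remarks

1. Shen observed from his formulas that the metrics $\alpha$ in cases II and III have the same curvature function [12, Remark 5.1]. Equation (12) explains this: they are isometric by a map that preserves $r$.

2. Theorem 2 also gives Foulon's theorem for nonconstant flag curvature. Let $\eta,\zeta\in\ker p$. Differentiate $F_y=\lambda p$ with respect to $y$ in the direction $\zeta$, and apply the result to $\eta$. This gives $F_{yy}(\zeta,\eta)=\lambda\Phi_{yy}(\zeta,\eta)$, so the fundamental tensors satisfy $\tilde g=\lambda g$ on $\ker p$. The operator $R$ preserves $\ker p$, because it is $g$-self-adjoint and $Ry=0$. Hence the flag curvature $g(R\eta,\eta)/\bigl(\Phi^2g(\eta,\eta)\bigr)$ is unchanged. This step was not needed for Theorem 1.
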